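# Spreading models and extremal types

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of the theorem of Odell and Schlumprecht that a Banach space with a basis contains $\ell_1$ (respectively, $c_0$) provided that $\|s_1+s_2\|=2$ (respectively, $1$) for all spreading models $(s_n)$ of its normalized block bases. The two cases are obtained by minimizing and by maximizing the same weighted sum of distances. No ordinals are used, and Rosenthal's $\ell_1$ theorem is not needed.

## §0. Introduction

A single spreading model says little about the subspaces of a Banach space. Tsirelson's space is reflexive, although each of its infinite dimensional subspaces has a spreading model isometric to $\ell_1$ [OS1]. Odell and Schlumprecht showed that the situation changes when an isometric condition is imposed on all spreading models at once.

**Theorem A [OS1].** *Let $X$ be a Banach space with a basis $(e_i)$. Let $I(X)$ be the set of numbers $\|s_1+s_2\|$, where $(s_n)$ ranges over the spreading models of normalized block bases of $(e_i)$.*

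a) *If $I(X)=\{2\}$, then $\ell_1$ embeds isomorphically into $X$.*

b) *If $I(X)=\{1\}$, then $c_0$ embeds isomorphically into $X$.*

In [OS1], part a) is proved by transfinite induction over the Schreier classes of [AA]. That argument uses the repeated averages of [AMT], infinite Ramsey theory, an ordinal index and Rosenthal's theorem [R1]. Part b) has a separate proof, by a nested induction with pigeonhole and diagonal arguments. Freeman, Odell, Sarı and Zheng [FOSZ, Theorem 4.1] later obtained a version of b) for weakly null block bases, using another transfinite induction and Elton's near unconditionality theorem.

We derive both parts from one observation. Consider the *types* $\tau(x)=\lim_y\|x+y\|$, where $y$ runs through a weakly null net of finitely supported unit vectors. Under the hypothesis of a), replacing $y$ by an average $(y+z)/2$ gives another such type, and it lies below $\tau$. Under the hypothesis of b), replacing $y$ by $y+z$ gives another such type, and it lies above $\tau$. So a minimal type in the first case, and a maximal type in the second, is left unchanged. Iterating this identity produces $\ell_1$ or $c_0$.

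Types were introduced by Krivine and Maurey [KM]. The extraction of basic sequences from such identities goes back to Maurey [M] and Rosenthal [R2]. The work closest to our proof is the renorming theorem of Odell and Schlumprecht [OS2]. From it we borrow the use of a weighted sum over a dense set, for which equality of sums forces equality of all terms. Our selections of block bases are adapted from its Lemmas 2.3 and 2.5.

In [OS2] the condition on spreading models is assumed for a specially constructed norm. What we add is the extremal choice of the type, which makes the hypothesis on the given norm sufficient. We also use ultrafilters in place of weakly null sequences, and this removes the need for Rosenthal's theorem. Apart from the existence of spreading models, needed to apply the hypothesis, the only tools are ultrafilter limits and the Hahn–Banach theorem.

The extremal types are constructed in §1. Parts a) and b) are proved in §2 and §3. In §4, which is not needed for Theorem A, the same argument is used to recover the convex block version of a) from [OS1] and the Elton–Odell theorem. We do not address the question of [OS1] about $\ell_p$, $1<p<\infty$.

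## §1. Preliminaries

As in [OS1], the scalars are real. Let $S$ be the set of unit vectors of $X$ which are finitely supported with respect to $(e_i)$. For $x,y\in S$, we write $x<y$ if the support of $x$ ends before that of $y$ begins. Linear spans are denoted by $\langle\,\cdot\,\rangle$, and $s^+=\max(s,0)$.

We use one fact about spreading models [BS]. Each normalized basic sequence has a subsequence $(y_n)$ which generates a spreading model $(s_n)$. By definition, $\|y_m+y_n\|$ then tends to $\|s_1+s_2\|$ as $m\to\infty$ with $m<n$.

**Definition 1.1.** For a finite set $G\subseteq X^*$ put
$$S_G=\{y\in S: f(y)=0\text{ for all }f\in G\}.$$
These sets are nonempty, since $\langle e_i\rangle$ is infinite dimensional, and $S_G\cap S_H=S_{G\cup H}$. An ultrafilter $\mathcal U$ on $S$ is *null* if it contains every $S_G$.

Once $\mathcal U$ is fixed, $\lim_y$ and $\lim_z$ denote limits along $\mathcal U$. A statement holds for *almost all* $y$ if it holds on a member of $\mathcal U$. The *type* of $\mathcal U$ is the function
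$$\tau(x)=\lim_y\|x+y\|\qquad(x\in X).$$

Let $\mathcal U$ be null and $x\in S$. Taking coordinate functionals for $G$, we see that $x<y$ for almost all $y$. Hence, in choosing a normalized block basis inductively, we may impose on each new vector finitely many conditions, each of which holds for almost all $y$.

**Lemma 1.2.** *Let $\mathcal U$ be a null ultrafilter.*

1) *$\lim_y\lim_z\|y+z\|\in I(X)$.*

2) *If $\varphi:X\to\mathbb R$ is convex and continuous, $x\in X$ and $s\in\mathbb R$, then $\varphi(x+sy)\ge\varphi(x)$ for almost all $y$.*

*Proof.* 1) The iterated limit is $c=\lim_y\tau(y)$. Choose $y_1<y_2<\cdots$ in $S$ with
$$|\tau(y_n)-c|<\tfrac1n\qquad\text{and}\qquad\big|\,\|y_m+y_n\|-c\,\big|<\tfrac1m\quad(m<n).$$
Almost all choices of $y_n$ satisfy the first condition by the definition of $c$, and the second because $|\tau(y_m)-c|<1/m$. A spreading model of a subsequence of $(y_n)$ has $\|s_1+s_2\|=c$.

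2) By the Hahn–Banach theorem there is $f\in X^*$ with $\varphi(x+v)\ge\varphi(x)+f(v)$ for all $v\in X$. For almost all $y$ we have $f(y)=0$. ∎

The next proposition supplies the minimal and the maximal type.

**Proposition 1.3.** *There are null ultrafilters $\mathcal U_-$ and $\mathcal U_+$ with the following property. Let $\mathcal U$ be one of them and let $\tau$ be its type. Suppose that $a,b\in\mathbb R$ satisfy $\lim_y\lim_z\|ay+bz\|=1$, and put*
$$\sigma(x)=\lim_y\lim_z\|x+ay+bz\|\qquad(x\in X).$$
*If $\mathcal U=\mathcal U_-$ and $\sigma\le\tau$, or if $\mathcal U=\mathcal U_+$ and $\sigma\ge\tau$, then $\sigma=\tau$.*

*Proof.* Take a dense sequence $(d_j)$ in $X$ and numbers $p_j>0$ with $\sum p_j(1+\|d_j\|)\le1$. Set
$$\Phi(w)=\sum_j p_j\|d_j+w\|\quad(w\in X),\qquad\lambda=\sup_G\ \inf_{y\in S_G}\Phi(y).$$
The function $\Phi$ is $1$-Lipschitz and $\lambda$ is finite. The series converges uniformly on bounded sets, so the limits below may be taken term by term.

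The sets $\{y\in S_G:\Phi(y)<\lambda+\varepsilon\}$, for finite $G$ and $\varepsilon>0$, are nonempty, and the intersection of any two contains a third. Let $\mathcal U_-$ be an ultrafilter containing all of them. It is null, and
$$\sum_j p_j\tau(d_j)=\lim_y\Phi(y)\le\lambda .$$

Fix $G$. If $y,z\in S_G$, then $ay+bz=\|ay+bz\|\,u$ for some $u\in S_G$. Therefore
$$\Phi(ay+bz)\ge\inf_{S_G}\Phi-\big|\,\|ay+bz\|-1\,\big| .$$
Taking the iterated limit, and then the supremum over $G$, gives
$$\sum_j p_j\sigma(d_j)\ \ge\ \lambda\ \ge\ \sum_j p_j\tau(d_j).$$
If $\sigma\le\tau$, this forces $\sigma(d_j)=\tau(d_j)$ for every $j$. Both functions are $1$-Lipschitz, so $\sigma=\tau$.

The same construction with $-\Phi$ in place of $\Phi$ gives a null ultrafilter $\mathcal U_+$ for which $\sum p_j\sigma(d_j)\le\sum p_j\tau(d_j)$. In this case $\sigma\ge\tau$ forces $\sigma=\tau$. ∎

## §2. $\ell_1$ spreading models

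By Lemma 1.2 1), Theorem A a) is contained in the following result.

**Theorem 2.1.** *If $\lim_y\lim_z\|y+z\|=2$ along $\mathcal U_-$, then some normalized block basis of $(e_i)$ is equivalent to the unit vector basis of $\ell_1$.*

*Proof.* Let $a,b\ge0$ and $a+b=1$. For $y,z\in S$,
$$1\ge\|ay+bz\|\ge\|y+z\|-\|by+az\|\ge\|y+z\|-1,$$
so $\lim_y\lim_z\|ay+bz\|=1$. Also $\|x+ay+bz\|\le a\|x+y\|+b\|x+z\|$, so $\sigma\le\tau$ in Proposition 1.3. Hence
$$\lim_y\lim_z\|x+ay+bz\|=\tau(x)\qquad(x\in X).\tag{1}$$

Put $N(x,t)=\lim_z\|x+tz\|$. This is a seminorm on $X\times\mathbb R$ with $N(x,0)=\|x\|$ and $N(0,t)=|t|$. It satisfies
$$\lim_yN(x+sy,t)\ge N(x,s^++t)\qquad(x\in X,\ s\in\mathbb R,\ t\ge0).\tag{2}$$
For $s>0$ this follows from (1), applied to $x/(s+t)$ with $a=s/(s+t)$ and $b=t/(s+t)$. For $s\le0$ it follows from Lemma 1.2 2) with $\varphi=N(\cdot,t)$.

Fix $0<\varepsilon<\frac12$. We choose $x_1<x_2<\cdots$ in $S$ so that
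$$N(x+sx_k,t)\ge N(x,s^++t)-\varepsilon2^{-k}\tag{3}$$
whenever $x\in\langle x_i\rangle_{i<k}$, $\|x\|\le1$, $|s|\le1$ and $0\le t\le1$. To see that $x_k$ can be found, note that these triples $(x,s,t)$ form a compact set, on which the functions $N(x+sy,t)-N(x,s^++t)$, $y\in S$, have a common Lipschitz constant. It is thus enough to obtain (3), with half the error, on a sufficiently fine finite net. By (2), almost all $y$ achieve this.

Now let $\sum_1^n|a_i|=1$, and put
$$r_k=N\Big(\sum_{i\le k}a_ix_i,\ \sum_{k<i\le n}a_i^+\Big)\qquad(0\le k\le n).$$
By (3), $r_k\ge r_{k-1}-\varepsilon2^{-k}$. Therefore
$$\Big\|\sum_1^na_ix_i\Big\|=r_n\ge r_0-\varepsilon=\sum_1^na_i^+-\varepsilon.\tag{4}$$
Changing all the signs if necessary, we may suppose that $\sum a_i^+\ge\frac12$. Thus $\frac12-\varepsilon\le\|\sum_1^na_ix_i\|\le1$. ∎

## §3. $c_0$ spreading models

In the same way, Lemma 1.2 1) reduces Theorem A b) to the next result.

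**Theorem 3.1.** *If $\lim_y\lim_z\|y+z\|=1$ along $\mathcal U_+$, then some normalized block basis of $(e_i)$ is equivalent to the unit vector basis of $c_0$.*

*Proof.* Lemma 1.2 2), applied to the norm, gives $\tau(x)\ge\|x\|$ for all $x$. Hence
$$\lim_y\lim_z\|x+y+z\|=\lim_y\tau(x+y)\ge\lim_y\|x+y\|=\tau(x).$$
By Proposition 1.3 with $a=b=1$,
$$\lim_y\tau(x+y)=\tau(x)\qquad(x\in X).\tag{5}$$
We can therefore choose $x_1<x_2<\cdots$ in $S$ so that $\tau(x+x_k)\le\tau(x)+2^{-k}$ for each of the finitely many vectors $x=\sum_{i\in F}x_i$ with $F\subseteq\{1,\dots,k-1\}$. Since $\tau(0)=1$, every finite $F\subseteq\mathbb N$ satisfies
$$\Big\|\sum_{i\in F}x_i\Big\|\le\tau\Big(\sum_{i\in F}x_i\Big)\le1+\sum_{i\in F}2^{-i}\le2 .$$
So $\|\sum_1^n\pm x_i\|\le4$ for all choices of signs, and by convexity $\|\sum_1^na_ix_i\|\le4\max|a_i|$. In the other direction, $\max|a_i|\le2K\|\sum_1^na_ix_i\|$, where $K$ is the basis constant of $(e_i)$. ∎

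The proof of Theorem A is complete.

## §4. Convex block bases and separated sequences

Odell and Schlumprecht deduce a) from a statement about convex block bases [OS1, Theorem 2.1]. It is recovered by minimizing $\Phi$ over different sets.

**Proposition 4.1.** *Let $(e_i)$ be normalized. Assume that $\|s_1+s_2\|=2$ for the spreading models of all sequences $(y_n/\|y_n\|)$, where $(y_n)$ is a convex block basis of $(e_i)$ with $\|y_n\|\to1$. Then for each $0<\varepsilon<\frac12$ there is $f\in X^*$ of norm one with $f(e_i)\ge1-\varepsilon$ for infinitely many $i$.*

*Proof.* The sets
$$C_k=\{y\in\operatorname{conv}\{e_i:i\ge k\}:\|y\|>1-1/k\}$$
are nonempty and decreasing. Construct $\mathcal U_-$ as in Proposition 1.3, with $C_1$ in place of $S$ and the sets $C_k$ in place of the sets $S_G$. Then $\lim_y\|y\|=1$. The proof of Lemma 1.2 1), with $y_n\in C_n$, shows that $\lim_y\lim_z\|y+z\|=2$.

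Let $a,b\ge0$ and $a+b=1$. As in §2, $\lim_y\lim_z\|ay+bz\|=1$. So for each $k$ and almost all $y$, we have $ay+bz\in C_k$ for almost all $z$. It follows that $\lim_y\lim_z\Phi(ay+bz)\ge\lambda$, which is the inequality needed in the proof of Proposition 1.3.

Hence (1) holds, and we obtain (2) and (3) for $s\ge0$, with $(x_k)$ a convex block basis. By the calculation in (4), all convex combinations of the $x_k$ have norm at least $1-\varepsilon$. The Hahn–Banach theorem gives $f$ of norm one with $f(x_k)\ge1-\varepsilon$ for all $k$. The support of each $x_k$ then contains an $i$ with $f(e_i)\ge1-\varepsilon$. ∎

The connection between $c_0$ spreading models and the following theorem of Elton and Odell was pointed out in [FOSZ]. The maximal type gives a direct proof.

**Proposition 4.2 [EO].** *Every infinite dimensional Banach space $X$ contains unit vectors $(y_n)$ with $\inf_{m\ne n}\|y_m-y_n\|>1$.*

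*Proof.* Passing to a subspace, we may suppose that $X$ has a basis. If $c_0$ embeds into $X$, then it embeds $(1+\varepsilon)$-isomorphically for every $\varepsilon>0$ [J]. The result then follows because the unit vectors $(1,\dots,1,-1,0,0,\dots)$ of $c_0$ are at mutual distance $2$.

Otherwise let $c=\lim_y\lim_z\|y-z\|$, with limits along $\mathcal U_+$. By Lemma 1.2 2), $\lim_y\lim_z\|x+y-z\|\ge\tau(x)$ for all $x$, and in particular $c\ge1$. Suppose that $c=1$. Proposition 1.3 with $a=1$, $b=-1$, followed by Lemma 1.2 2) with $\varphi=\tau$, gives
$$\tau(x)=\lim_y\lim_z\|x+y-z\|=\lim_y\tau(-x-y)\ge\tau(-x)\qquad(x\in X).$$
Thus $\tau$ is even and (5) holds. By the proof of Theorem 3.1, $X$ contains $c_0$, a contradiction.

So $c>1$. The selection in Lemma 1.2 1), with differences in place of sums, gives unit vectors with $\|y_m-y_n\|>c-1/m$ for $m<n$. A tail of this sequence is as required. ∎
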